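\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thml}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{A Short Route to the Weighted Center of a Hyperbolic Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \textsc{Weighted Center} problem, the vertices of a graph carry
nonnegative weights $\pi(v)$, and one looks for a vertex $c$ with
$\max_v \pi(v)d(c,v)$ as small as possible. Ducoffe (2026) proved that in a
$\delta$-hyperbolic graph, a vertex within distance $12\delta\log n+4\delta+11$
of all optimal vertices can be found in $\cO(m)$ time, and one within distance
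$124\delta+21$ in $\cO(\delta m\log^2 n)$ time. We give a short proof of both
statements, with better bounds. In particular, a binary search that runs one
breadth-first search per step reaches distance $6\delta+2$ in $\cO(m\log n)$
time, without knowing $\delta$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent
\textbf{Problem considered.}
Let $G=(V,E)$ be a connected, undirected and unweighted graph with $n\ge2$
vertices, $m$ edges and shortest-path metric $d$. A \emph{profile} is a map
$\pi:V\to\mathbb{R}_{\ge0}$ that is not identically zero.\footnote{The zero map
must be left out, here as in~\cite{Duc}: it makes every vertex a center, and no
small ball covers a long path.}

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Center}\\
\textbf{Input:} A graph $G$ and a profile $\pi$ on it.\\
\textbf{Output:} A vertex where the function
$r_\pi(x)=\max\{\pi(v)d(x,v):v\in V\}$ is smallest.
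\end{minipage}}
\medskip

\noindent
The optimal vertices are the \emph{centers}. They form the set $C_\pi(G)$, and
the optimal value is the \emph{radius} $\rad_\pi(G)$. Our goal is to enclose
$C_\pi(G)$ in a small ball $B_\rho(x)=\{v:d(x,v)\le\rho\}$ when $G$ is
$\delta$-hyperbolic in the sense of Gromov~\cite{Gr} (see Sec.~\ref{prelim}).

\medskip
\noindent
\textbf{Related work.}
Megiddo~\cite{Me} solved the problem on trees in linear time. For
$\delta$-hyperbolic graphs with weights in $\{0,1\}$, Chepoi et
al.~\cite{CDEHV} enclosed the centers in a ball of radius $5\delta+1$ using two
farthest-vertex searches. Chalopin et al.~\cite{CCDDV} studied arbitrary
weights, and showed that a vertex $x$ minimizing $r_\pi$ on $B_{4\delta+1}(x)$
is a center. Answering one of their questions, Ducoffe~\cite[Theorem~1]{Duc}
obtained the two results recalled in Table~\ref{tab}. We know of no other proof
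of his theorem.

His first algorithm solves the problem on a tree that approximates $G$. His
second one starts from the resulting ball, projects the weighted vertices onto
it, and searches among $\cO(n^2)$ candidate radii by means of weighted medians.
Each candidate is tested with $\cO(\delta\log n)$ calls to the algorithm
of~\cite{CDEHV}, and the test uses the value of $\delta$. The analysis involves
an approximate Helly theorem~\cite{CE}, a Morse-type lemma and a projection
lemma.

\medskip
\noindent
\textbf{Our contributions.}
We give a simpler proof of the following sharper form of Ducoffe's theorem.

\begin{thml}\label{th:main}
Let $G$ be $\delta$-hyperbolic and let $\pi$ be any profile. There are
deterministic algorithms, which are not given $\delta$, that find:
\begin{enumerate}
\item\label{it:1} in $\cO(m)$ time, a vertex $c_1$ with
$C_\pi(G)\subseteq B_{2\delta\lceil\log n\rceil+4\delta+2}(c_1)$;
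\item\label{it:2} in $\cO(m\log n)$ time, a vertex $c_2$ with
$C_\pi(G)\subseteq B_{6\delta+2}(c_2)$.
\end{enumerate}
\end{thml}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Theorem 1 in~\cite{Duc}}
 & \multicolumn{2}{c|}{\textbf{This paper}}\\
 & Distance & Time & Distance & Time\\
\hline\hline
$c_1$ & $12\delta\log n+4\delta+11$ & $\cO(m)$
      & $2\delta\lceil\log n\rceil+4\delta+2$ & $\cO(m)$\\
\hline
$c_2$ & $124\delta+21$ & $\cO(\delta m\log^2 n)$
      & $6\delta+2$ & $\cO(m\log n)$\\
\hline
\end{tabular}
\vspace{5pt}
\caption{Old and new bounds. In the second row one may assume $\delta\ge1/2$:
otherwise $G$ is $0$-hyperbolic, and our $c_1$ achieves distance $2$ in linear
time.}
\label{tab}
\end{table}

The idea is to judge a vertex $x$ by its \emph{excess}: the least amount by
which the balls $B_{\rad_\pi(G)/\pi(v)}(v)$ must all be enlarged in order to
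contain $x$. Unlike $r_\pi$, the excess is a length, so additive errors on
distances are not multiplied by the weights. The four-point condition shows at
once that it equals the distance to any center, up to $4\delta+1$. We cannot
evaluate the excess, because we do not know the radius. However, comparing two
computable numbers always certifies one of two upper bounds on excesses, and
this is enough for a binary search.

The resulting proof of~(\ref{it:2}) uses only the definition of hyperbolicity.
It needs neither~(\ref{it:1}) nor any of the tools listed above.
For~(\ref{it:1}) we keep Ducoffe's plan of running Megiddo's algorithm on an
approximating tree, and the excess reduces its analysis to a few lines.
Megiddo's algorithm is the only result that we use without proof.

\medskip
\noindent
\textbf{Organization of the paper.}
Sec.~\ref{prelim} relates the excess to the distance from the centers. The two
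algorithms are in Sec.~\ref{algos}, and Sec.~\ref{perspectives} has some closing
remarks.

\section{Preliminaries}\label{prelim}

Logarithms are in base two, and arithmetic operations and comparisons on weights
take constant time. One breadth-first search (BFS) gives all distances from a
vertex in $\cO(m)$ time. We abbreviate $R=\rad_\pi(G)$ and
$S=\Supp(\pi)=\{v:\pi(v)>0\}$.

\medskip
\noindent
\textbf{Hyperbolicity.}
The graph $G$ is \emph{$\delta$-hyperbolic} if all vertices $x,y,w,v$ satisfy
the four-point condition
\begin{equation}\label{eq:4pt}
d(x,y)+d(w,v)\le\max\{d(x,v)+d(y,w),\ d(y,v)+d(x,w)\}+2\delta.
\end{equation}
Distances are integers, so rounding $2\delta$ down preserves~\eqref{eq:4pt}. We
therefore assume that $2\delta$ is an integer.

\medskip
\noindent
\textbf{The excess and its properties.}
The \emph{excess} of a vertex $x$ is
\[
\ex(x)=\max_{v\in S}\Bigl(d(x,v)-\frac{R}{\pi(v)}\Bigr).
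\]
By the definition of $R$, we have $\ex(x)\ge0$, with equality exactly when $x$
is a center. The first lemma transfers to the excess a standard inequality on
distances (see, e.g., \cite[Lemma~1]{DG}).

\begin{lemma}\label{lem:path}
If $G$ is $\delta$-hyperbolic and $w$ lies on a shortest $(x,y)$-path, then
\[
\ex(w)\le\max\{\ex(x)-d(x,w),\ \ex(y)-d(y,w)\}+2\delta.
\]
\end{lemma}
\begin{proof}
Subtracting $d(x,y)=d(x,w)+d(y,w)$ from both sides of~\eqref{eq:4pt} gives
\[
d(w,v)\le\max\{d(x,v)-d(x,w),\ d(y,v)-d(y,w)\}+2\delta.
\]
Now subtract $R/\pi(v)$ and take the maximum over $v\in S$.
\end{proof}

For weights in $\{0,1\}$ the excess is just $r_\pi(x)-R$. In that case,
estimates like the next one appear in~\cite{CDHVA,DG,Duc}.

\begin{lemma}\label{lem:close}
If $G$ is $\delta$-hyperbolic, then every vertex $x$ and every center $c$
satisfy
\[
\ex(x)\le d(x,c)\le\ex(x)+4\delta+1.
\]
\end{lemma}
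\begin{proof}
The triangle inequality gives $\ex(x)\le d(x,c)+\ex(c)=d(x,c)$. For the other
bound we may assume $d(x,c)\ge2\delta+1$. Take $w$ on a shortest $(x,c)$-path
with $d(c,w)=2\delta+1$. By Lemma~\ref{lem:path},
\[
0\le\ex(w)\le\max\{\ex(x)-d(x,w)+2\delta,\ -1\}.
\]
Hence $d(x,w)\le\ex(x)+2\delta$, and it remains to add $d(w,c)=2\delta+1$.
\end{proof}

\section{Approximation algorithms}\label{algos}

By Lemma~\ref{lem:close}, a vertex of excess at most $\rho$ is within distance
$\rho+4\delta+1$ of every center. Thus statements~(\ref{it:1}) and~(\ref{it:2})
of Theorem~\ref{th:main} follow from Theorems~\ref{thm:tree}
and~\ref{thm:search}, which are independent of each other.

\subsection{Using the layering tree}\label{sec:tree}

\begin{theorem}\label{thm:tree}
If $G$ is $\delta$-hyperbolic, then a vertex $c_1$ with
$\ex(c_1)\le D:=2\delta\lceil\log n\rceil+1$ can be found in $\cO(m)$ time.
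\end{theorem}

We need two classical ingredients.

\begin{lemma}[Megiddo, Section 3 in~\cite{Me}]\label{lem:megiddo}
On a tree with $N$ nodes and nonnegative node weights, \textsc{Weighted Center}
is solvable in $\cO(N)$ time.\footnote{Megiddo allows the optimum to lie inside
an edge. The objective is convex along every path of the tree, so the better end
of that edge is optimal among the nodes.}
\end{lemma}

The second ingredient is the layering tree of Brandst\"adt, Chepoi and
Dragan~\cite{BCD,CD}. Its distortion was analyzed in~\cite{CDEHV,CDNRV}, and the
halving argument below is Gromov's~\cite{Gr}. We include a proof so that the
constant can be checked.

\begin{lemma}\label{lem:layering}
If $G$ is $\delta$-hyperbolic, then in $\cO(m)$ time one can build a tree $T$
whose nodes are the classes of a partition of $V$, such that, writing $[x]$ for
the class of $x$,
\[
d_T([x],[y])\le d(x,y)\le d_T([x],[y])+D\qquad\text{for all }x,y\in V.
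\]
\end{lemma}
\begin{proof}
Fix a vertex $s$ and let $L_i=\{v:d(s,v)=i\}$. Two vertices of $L_i$ are in the
same class if some path joins them within $\bigcup_{j\ge i}L_j$. Two distinct
classes are adjacent in $T$ if an edge of $G$ joins them, which gives the first
inequality. Classes in the same layer are nonadjacent, and for $i\ge1$ each
class in $L_i$ is adjacent to exactly one class in $L_{i-1}$. So $T$ is a tree,
which we root at $\{s\}$. We build it from the last layer to the first: the
classes in $L_i$ are the traces on $L_i$ of the components of
$G[L_i\cup L_{i+1}]$, once each class in $L_{i+1}$ is merged into one vertex.
This takes $\cO(m)$ time in total.

Walking from $x$ and from $y$ along shortest paths to $s$, we reach the nearest
common ancestor of $[x]$ and $[y]$ after $d_T([x],[y])$ steps in all. It remains
to show that distinct vertices $x,y$ of one class in $L_i$ satisfy
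$d(x,y)\le D$. Put $g(u,v)=d(u,v)-d(s,u)-d(s,v)$. Condition~\eqref{eq:4pt} for
$u,v,s,z$ reads $g(u,v)\le\max\{g(u,z),g(z,v)\}+2\delta$. Within
$\bigcup_{j\ge i}L_j$, the ends of an edge satisfy $g\le1-2i$. Cutting paths in
the middle, we get by induction on $p$ that the ends of a path with at most
$2^p$ edges there satisfy $g\le1-2i+2\delta p$. With $p=\lceil\log n\rceil$,
this gives $d(x,y)=g(x,y)+2i\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Give each node $X$ of $T$ the weight $\max_{v\in X}\pi(v)$. Find a center of $T$
by Lemma~\ref{lem:megiddo}, and output any vertex $c_1$ of this class. If $c$ is
a center of $G$, then
\[
\max_{v\in S}\pi(v)d_T([c_1],[v])\le\max_{v\in S}\pi(v)d_T([c],[v])
\le r_\pi(c)=R.
\]
Hence $d(c_1,v)\le d_T([c_1],[v])+D\le R/\pi(v)+D$ for all $v\in S$.
\end{proof}

\subsection{Using binary search}\label{sec:search}

\begin{theorem}\label{thm:search}
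If $G$ is $\delta$-hyperbolic, then a vertex $c_2$ with $\ex(c_2)\le2\delta+1$
can be found in $\cO(m\log n)$ time.
\end{theorem}

If $R$ were known, we could walk from an arbitrary vertex $s$ to the farthest of
the balls $B_{R/\pi(v)}(v)$, as Chepoi and Estellon do for their Helly
theorem~\cite{CE} (see also~\cite{CDHVA}). We search instead for the length $k$
of this walk. Each guess is tested by a weighted form of the two farthest-vertex
searches of~\cite{CDEHV}.

\begin{proof}[Proof of Theorem~\ref{thm:search}]
For a vertex $x$ and an integer $k$, let
\[
f(x,k)=\max_{v\in S}\pi(v)\bigl(d(x,v)-k\bigr).
\]
This number is computed with one BFS from $x$, and by definition
\begin{equation}\label{eq:equiv}
f(x,k)\le R\iff\ex(x)\le k.
\end{equation}
Fix any vertex $s$, and let $h=\max_{v\in S}d(s,v)$. For $0\le k\le h$, let
$t_k\in S$ attain the maximum in $f(s,k)$, and let $\ell_k=d(s,t_k)-k$. Then
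$\pi(t_k)\ell_k=f(s,k)\ge0$, so $\ell_k\ge0$.

\medskip
\noindent
\textbf{The algorithm.}
\begin{enumerate}
\item Set $a:=0$ and $b:=h+1$.
\item While $b>a+1$, let $k=\lfloor(a+b)/2\rfloor$. If
$f(t_k,\ell_k)\le f(s,k)$, set $a:=k$; otherwise set $b:=k$.
\item Output the vertex $c_2$ at distance $a$ from $s$ on a shortest
$(s,t_a)$-path.
\end{enumerate}
The vertex $c_2$ exists because $\ell_a\ge0$. There are at most
$\lceil\log n\rceil$ iterations. Given the distances from $s$, each of them
takes one scan of $S$ and one BFS from $t_k$. So the running time is
$\cO(m\log n)$.

\medskip
\noindent
\textbf{Correctness.}
We first note that
\begin{equation}\label{eq:key}
f(s,k)\ge R\ \Longrightarrow\ \ex(t_k)\le\ell_k.
\end{equation}
Indeed, the hypothesis says that $R/\pi(t_k)\le\ell_k$, and any center $c$
satisfies $\ex(t_k)\le d(t_k,c)\le R/\pi(t_k)$. By~\eqref{eq:equiv}
and~\eqref{eq:key}, \emph{the smaller of $f(s,k)$ and $f(t_k,\ell_k)$ is always
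at most $R$}. Therefore, again by~\eqref{eq:equiv}, each iteration preserves the
invariant
\[
\ex(t_a)\le\ell_a\qquad\text{and}\qquad\ex(s)\le b.
\]
The invariant holds at the start, since $f(s,0)=r_\pi(s)\ge R$ and
$\ex(s)\le h$. At the end we have $b=a+1$, $d(s,c_2)=a$ and
$d(t_a,c_2)=\ell_a$. Lemma~\ref{lem:path} then gives
\[
\ex(c_2)\le\max\{\ex(s)-a,\ \ex(t_a)-\ell_a\}+2\delta\le2\delta+1.\qedhere
\]
\end{proof}

\section{Perspectives}\label{perspectives}

A bound on the excess also controls the objective value:
Theorem~\ref{thm:search} gives
$r_\pi(c_2)\le\rad_\pi(G)+(2\delta+1)\max_v\pi(v)$.

The two algorithms can be combined by taking $s=c_1$. If $\ex(t_k)\le\ell_k$,
then Lemma~\ref{lem:close}, applied to $s$ and to $t_k$, gives
$k+\ell_k=d(s,t_k)\le D+\ell_k+8\delta+2$. So the test can set $a:=k$ only when
$k\le D+8\delta+2$. Trying $k=1,2,4,\dots$ until the test sets $b$ or $k$
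exceeds $h$, and bisecting afterwards, therefore finds $c_2$ in
$\cO(m\log(2+\delta\log n))$ time. This is $\cO(m\log\log n)$ for fixed
$\delta$. We do not know whether distance $\cO(\delta+1)$ can be reached in
$\cO(m)$ time when $\delta$ is not given.

\end{document}
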